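\documentclass[oneside,notitlepage,12pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[tw]{Definition}
\newtheorem{ex}[tw]{Example}

\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\nonM}{\operatorname{non}(\mathcal{M})}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\BM}{\operatorname{BM}}
\newcommand{\map}[3]{#1\colon #2\to #3}
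\newcommand{\fra}{Fra\"iss\'e}
\setlist{itemsep=0pt}

\title{Generic objects beyond local countability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kubi\'s proved that over a locally countable category the Banach-Mazur game for a single object is determined, and that the generic objects are exactly the weakly injective ones. We replace local countability by a condition on types which is also necessary for weak injectivity. We do this for categories with metrics on their hom-sets, so that normed spaces and compacta are covered as well. We show that the countability assumption cannot simply be deleted, and we find the exact cardinalities at which the characterization breaks down. Finally, we describe the generic objects over every category with the weak amalgamation property, and over every category whose hom-sets are smaller than the continuum.

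\medskip\noindent
MSC (2020): 03C95, 18A30, 03E17, 91A44.

\noindent
{\it Keywords:} Generic object, Banach-Mazur game, weak amalgamation property, weak injectivity.
\end{abstract}

\section*{Introduction}

Some infinite structures can be recognized by a game. Two players, Eve and Odd, take turns enlarging a small structure, and a large structure $V$ is called \emph{generic} if Odd can make sure that the resulting chain converges to a copy of $V$. The ordered rationals, the random graph and the Gurarii space all arise in this way. The rules mention nothing but composition of embeddings, so the game can be played in any category $\fK$.

The basic theorem on this game is due to Kubi\'s~\cite[Theorem 6.5]{KubWF}. Under three structural axioms, and provided that all hom-sets of $\fK$ are countable, three conditions are equivalent: $V$ is weakly injective, Odd has a winning strategy, Eve has no winning strategy. Local countability is a real restriction. It excludes real vector spaces, although the conclusion is true for them. It also excludes normed spaces, as pointed out in~\cite{KubWF}, and there one of the structural axioms fails too. Our aim is to find out how far the theorem extends.

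The main result, Theorem~\ref{ThmMain}, replaces local countability by \emph{weak separability}. Roughly, this says that after a suitable enlargement of a small object, its arrows into $V$ have only countably many types. Every weakly injective object has this property, so the hypothesis cannot be weakened further. The theorem is proved for categories with metrics on the hom-sets, where ``countable'' becomes ``separable'' and equations become approximate. The discrete metric gives back the theorem of Kubi\'s. As an application, we show that the game played with the finite-dimensional subspaces of any separable Banach space is determined, and we say who wins.

One would like to have no countability assumption at all. This turns out to be impossible, and we locate the failure exactly (Corollary~\ref{CorTable}). There is a category with $\aleph_1$ arrows and the amalgamation property whose generic object is not weakly injective, and a similar one whose game is undetermined. If $\fK$ is weakly dominated by a countable subcategory, as every weak \fra\ category is, then one can go further. In that case generic objects are weakly injective whenever the hom-sets have size less than the continuum $\cont$, and the whole equivalence holds whenever they have size less than $\nonM$, the least size of a non-meager set of reals. Both bounds are optimal.

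Generic objects that are not weakly injective can still be described. Theorem~\ref{ThmClub} says that if $\fK$ has the weak amalgamation property, or if its hom-sets have size less than $\cont$, then $V$ is generic exactly when it is the limit of a weak \fra\ sequence of almost every countable subcategory.

Sections~\ref{SecPrelim} and~\ref{SecGuards} set up the framework, and Section~\ref{SecGame} proves the main theorem. Section~\ref{SecUnctbl} deals with uncountably many types and contains the counterexamples. Section~\ref{SecApp} treats normed spaces and compacta.

\paragraph{Connections to the literature.}
For countable structures, the characterization of generic objects is due to Krawczyk and Kubi\'s~\cite{KraKub} and to Kruckman~\cite{Kruck}. It builds on prehomogeneity~\cite{Pab,PouRou} and on the weak amalgamation property~\cite{Ivanov,KechRos}. Metrics on hom-sets were brought into \fra\ theory in~\cite{KubMet}. Barto\v s and Kubi\'s~\cite{BarKub} developed an approximate \fra\ theory in which \fra\ limits are generic. They assume approximate amalgamation, while their axioms on composition differ from ours and allow non-monic arrows. The closest metric result is that of C\'uth, de Rancourt and Doucha~\cite{CRD}, who proved determinacy and characterized the winner for Banach spaces, in a different game played with almost isometric embeddings. We borrow the word \emph{guard} from them. Our strategy for Eve is an omitting types argument in the tradition of~\cite{Hodges} and~\cite{KraKub}, and the use of closed unbounded families of countable sets in games goes back to Kueker~\cite{Kueker}.

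\tableofcontents

\section{Preliminaries}\label{SecPrelim}

Our notation follows~\cite{KubWF}, except that we write $gf$ for $g\circ f$. Throughout, $\fK$ is a small full subcategory of a locally small category $\fL$, and $\fK$-objects are denoted by lower-case letters. A sequence $\vec x$ in $\fK$ has objects $x_n$ and bonding arrows $\map{x_n^m}{x_n}{x_m}$. The formula $X=\lim\vec x$ means that $X$, together with some arrows $\map{x_n^\infty}{x_n}{X}$, is a colimit of $\vec x$ in $\fL$. We always assume:
\begin{enumerate}
\item[(L1)] All sequences in $\fK$ have colimits in $\fL$, and all $\fL$-objects are such colimits.
\end{enumerate}
We call the pair $\fK\subseteq\fL$ \emph{discrete} if it also satisfies the other two axioms of~\cite{KubWF}:
\begin{enumerate}
\item[(L0)] Every $\fL$-arrow is monic.
\item[(L2)] If $X=\lim\vec x$, then each $\map eaX$ factors through some $x_n^\infty$.
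\end{enumerate}

In the game $\BM(\fK,V)$, Eve opens with an object $x_0$, Odd plays an arrow $x_0^1$, Eve plays $x_1^2$, and so on. Odd wins if $\lim\vec x$ is isomorphic to $V$. The object $V$ is \emph{generic} if Odd has a winning strategy. We often describe a strategy by a list of tasks. Each turn will create at most countably many tasks, and each task can be done at any sufficiently late turn, so the usual book-keeping gets all of them done.

Two $\fK$-arrows $f,f'$ with the same domain are \emph{compatible} if $gf=g'f'$ for some $\fK$-arrows $g,g'$. An arrow $p$ is \emph{amalgamable} if $fp$ and $f'p$ are compatible for all $f,f'$. A composition is amalgamable as soon as one of its factors is. The \emph{weak amalgamation property} (WAP) says that every object is the domain of an amalgamable arrow. A category is \emph{directed} if any two objects have arrows into a common object.

A subcategory $\fS$ \emph{weakly dominates} $\fK$ if every $\fK$-object has an arrow into an $\fS$-object, and every $\fS$-object is the domain of an $\fS$-arrow $j$ such that for each $\fK$-arrow $f$ with domain $\cod j$ there is $g$ with $gfj\in\fS$. A sequence $\vec u$ is \emph{weak \fra} if every object has an arrow into some $u_n$, and for each $n$ there is $m\ge n$ such that for every $\map f{u_m}y$ there are $k\ge m$ and $g$ with $gfu_n^m=u_n^k$. The following facts will be used in Section~\ref{SecUnctbl}.

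\begin{tw}[{\cite[Theorem 3.7, Corollary 3.12, Theorems 6.3 and 4.2]{KubWF}}]\label{ThmKnown}
Let $\fC$ be a nonempty subcategory of $\fK$.
\begin{enumerate}
\item[\rm(1)] $\fC$ has a weak \fra\ sequence if and only if it is directed, has the WAP, and is weakly dominated by a countable subcategory.
\item[\rm(2)] All weak \fra\ sequences of $\fC$ have isomorphic colimits in $\fL$, and Odd has a strategy for obtaining this colimit in the game played in $\fC$.
\item[\rm(3)] For a discrete pair, $\lim\vec u$ is weakly injective (Definition~\ref{DefWI}) if and only if $\vec u$ is weak \fra\ in $\fK$.
\end{enumerate}
\end{tw}

Eve has a strategy as in (2) too, since she may treat $x_1$ as the opening of a new game in which she moves second.

We now introduce the wider framework.

\begin{df}
The pair $\fK\subseteq\fL$ is \emph{metric} if the following holds.
\begin{enumerate}
\item[(M0)] Each set $\fL(a,X)$, where $a$ is a $\fK$-object, carries a complete metric $d\le1$. The map $g\mapsto hg$ is isometric for every $\fL$-arrow $h$, and the map $g\mapsto gp$ is continuous for every $\fK$-arrow $p$.
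\end{enumerate}
An $\fL$-object $V$ is \emph{admissible} if the following holds.
\begin{enumerate}
\item[(M2)] Whenever $V=\lim\vec x$, $\map eaV$ and $\eps>0$, there are $n$ and $\delta>0$ with this property. For every $m\ge n$ there are $\fK$-arrows $\map iab$, $\map k{x_m}b$ and an arrow $\map jbV$ such that $jk=x_m^\infty$ and, for all $\map gbV$,
$$d(gkx_n^m,x_n^\infty)<\delta\ \Longrightarrow\ d(gi,e)<\eps.$$
\end{enumerate}
\end{df}

Taking $g=j$ in (M2) gives $d(ji,e)<\eps$. One should think of $b$ as the substructure of $V$ generated by $x_m$ and the image of $e$. Then (M2) says that an embedding of $b$ which hardly moves $x_n$ hardly moves the image of $e$. A simpler and stronger condition is approximate factorization, in the spirit of~\cite{KubMet,BarKub}:
\begin{enumerate}
\item[(M2$^+$)] If $X=\lim\vec x$, then the arrows $x_n^\infty e'$, where $n\in\omega$ and $e'\in\fK(a,x_n)$, are dense in $\fL(a,X)$.
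\end{enumerate}

\begin{lm}\label{LmAdm}
Under {\rm(M2$^+$)} all objects are admissible. A discrete pair, with the zero-one metrics, is a metric pair satisfying {\rm(M2$^+$)}.
\end{lm}

\begin{proof}
Given $e$ and $\eps$, choose $n$ and $e'$ with $d(x_n^\infty e',e)<\eps$. By continuity there is $\delta>0$ such that $d(g',x_n^\infty)<\delta$ implies $d(g'e',e)<\eps$. For $m\ge n$ take $b=x_m$, $k=\id$, $j=x_m^\infty$ and $i=x_n^me'$. The second statement is immediate.
\end{proof}

\section{Guards and types}\label{SecGuards}

In this section and the next, $\fK\subseteq\fL$ is a metric pair.

\begin{df}\label{DefWI}
A $\fK$-arrow $\map iab$ is an \emph{$\eps$-guard} of $\map eaV$ if for every $\fK$-arrow $\map fby$ there is $\map gyV$ with $d(gfi,e)<\eps$. Consider the following conditions.
\begin{enumerate}
\item[(U)] Every $\fK$-object has an arrow into $V$.
\item[(WI)] Every $\map eaV$ has an $\eps$-guard for every $\eps>0$.
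\item[(WH)] For every $\map eaV$ and $\eps>0$ there is a $\fK$-arrow $\map iab$ such that for each $\map jbV$ some automorphism $\alpha$ of $V$ satisfies $d(\alpha ji,e)<\eps$.
\end{enumerate}
We call $V$ \emph{weakly injective} if (U) and (WI) hold, and \emph{weakly homogeneous} if (WH) holds.
\end{df}

For a discrete pair this is weak injectivity in the sense of~\cite{KubWF}. Note that if $i$ is an $\eps$-guard of $e$, then so is every $ri$. It is enough to find guards along one sequence:

\begin{lm}\label{LmSeq}
Let $V=\lim\vec x$ be admissible. Assume that for all $n$ and $\delta>0$ some $x_n^m$ is a $\delta$-guard of $x_n^\infty$. Then $V$ satisfies {\rm(WI)}.
\end{lm}

\begin{proof}
Given $e$ and $\eps$, take $n,\delta$ from (M2). Choose $m$ such that $x_n^m$ is a $\delta$-guard of $x_n^\infty$, and let $\map iab$ and $\map k{x_m}b$ be given by (M2) for this $m$. For each $\map fby$ there is $\map gyV$ with $d(gfkx_n^m,x_n^\infty)<\delta$. Applying (M2) to $gf$ gives $d(gfi,e)<\eps$.
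\end{proof}

We compare arrows into $V$ by asking which extensions they admit. For $\map eaV$ and a $\fK$-arrow $\map fay$ put
$$\Delta(f,e)=\inf\{d(gf,e)\colon g\in\fL(y,V)\},$$
where $\inf\emptyset=1$. For $e,e'\in\fL(a,V)$ put
$$\varrho(e,e')=\sup_f|\Delta(f,e)-\Delta(f,e')|.$$
Then $\varrho$ is a pseudometric, $\varrho\le d$, and $\varrho(\alpha e,e)=0$ for every automorphism $\alpha$ of $V$. In a discrete pair, $\varrho(e,e')$ is $0$ or $1$ according to whether or not $e$ and $e'$ have the same \emph{type}
$$\tp(e)=\{f\in\fK\colon e=gf\text{ for some }g\}.$$

\begin{df}
An object $V$ is \emph{weakly separable} if for every $\fK$-arrow $\map pa{a'}$ and every $\eps>0$ there is a $\fK$-arrow $\map q{a'}b$ such that the set $\{jqp\colon j\in\fL(b,V)\}$ is covered by countably many open $\varrho$-balls of radius $\eps$.
\end{df}

This holds with $q=\id$ if each $\fL(a,V)$ is separable. It also holds if each $\fL(a,V)$ has only countably many orbits under the automorphisms of $V$, as happens for real vector spaces. In a locally countable discrete pair the sets $\fL(a,V)$ are countable by (L1) and (L2), so all objects are weakly separable.

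\begin{lm}\label{LmWH}
A weakly homogeneous object $V$ satisfying {\rm(U)} is weakly injective and weakly separable.
\end{lm}

\begin{proof}
Let $\map iab$ witness (WH) for $e$ and $\eps$. Given $\map fby$, pick $\map gyV$ by (U) and apply (WH) to $gf$. We get $d(\alpha gfi,e)<\eps$ for some $\alpha$, so $i$ is an $\eps$-guard of $e$.

Now fix $\map pa{a'}$ and $\eps>0$. Pick $\map e{a'}V$ and $\eta>0$ such that $d(g,e)<\eta$ implies $d(gp,ep)<\eps$. Let $\map q{a'}b$ witness (WH) for $e$ and $\eta$. For each $\map jbV$ there is $\alpha$ with $d(\alpha jq,e)<\eta$, and then
$$\varrho(jqp,ep)=\varrho(\alpha jqp,ep)\le d(\alpha jqp,ep)<\eps.$$
So a single ball suffices.
\end{proof}

\section{The Banach-Mazur game}\label{SecGame}

We begin with a strategy that produces $V$ and also controls the isomorphism.

\begin{lm}\label{LmOdd}
Let $V$ be admissible and weakly injective, and let $\map ia{x_0}$ be an $\eps$-guard of $\map eaV$. If Eve opens with $x_0$, then each of the players has a strategy ensuring that there is an isomorphism $\map h{\lim\vec x}V$ with $d(hx_0^\infty i,e)<\eps$.
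\end{lm}

\begin{proof}
Fix $\vec v$ with $V=\lim\vec v$, and put $b_0=a$, $c_0=x_0$, $t_0=i$, $j_0=e$, $\eps_0=\eps$. For $n\ge1$, let $\map{f_n}{c_{n-1}}{y_n}$ be the opponent's arrow preceding the $n$th arrow of our player, where $f_1=\id$ if our player is Odd. The answer will be a composition $t_ns_n$, with $\map{s_n}{y_n}{b_n}$ and $\map{t_n}{b_n}{c_n}$. The arrows $b_{n-1}^n=s_nf_nt_{n-1}$ then form a sequence $\vec b$.

Our player also records arrows $\map{j_n}{b_n}V$, $\map{k_n}{v_n}{b_n}$ and a number $\eps_n>0$. Writing $B_n$ for the closed ball in $\fL(b_n,V)$ with center $j_n$ and radius $\eps_n$, we require for $n\ge1$:
\begin{enumerate}
\item[(1)] $t_n$ is an $\eps_n$-guard of $j_n$;
\item[(2)] $d(gb_{n-1}^n,j_{n-1})<\eps_{n-1}$ for all $g\in B_n$;
\item[(3)] the set $B_nb_\ell^n=\{gb_\ell^n\colon g\in B_n\}$ has diameter less than $1/n$, for all $\ell\le n$;
\item[(4)] $d(gk_nv_\ell^n,v_\ell^\infty)<1/n$ for all $g\in B_n$ and $\ell\le n$.
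\end{enumerate}
To arrange this, note that $t_{n-1}$ is an $\eps_{n-1}$-guard of $j_{n-1}$. So the open set
$$N=\{g\in\fL(y_n,V)\colon d(gf_nt_{n-1},j_{n-1})<\eps_{n-1}\}$$
is nonempty. Apply (M2) to $\vec v$ and a ball contained in $N$. This gives $m\ge n$ and arrows $\map{s_n}{y_n}{b_n}$, $\map k{v_m}{b_n}$, $\map{j_n}{b_n}V$ with $j_ns_n\in N$ and $j_nk=v_m^\infty$. Let $k_n=kv_n^m$, so that $j_nk_n=v_n^\infty$. By continuity, (2)--(4) hold when $\eps_n$ is small enough. Finally, (WI) provides $t_n$.

Let $X$ be the colimit of the play. The sequences $\vec x$ and $\vec b$ are interlaced, so $X=\lim\vec b$ with $b_0^\infty=x_0^\infty i$. For fixed $\ell$, the sets $B_nb_\ell^n$ decrease by (2), and their diameters tend to zero by (3). Hence $h_\ell=\lim_n j_nb_\ell^n$ exists and belongs to $B_\ell$. By continuity $h_{\ell+1}b_\ell^{\ell+1}=h_\ell$, so there is $\map hXV$ with $hb_\ell^\infty=h_\ell$ for all $\ell$. Condition (2), applied to $h_1\in B_1$, gives $d(hx_0^\infty i,e)<\eps$.

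It remains to invert $h$. By (4), applied to $h_n\in B_n$, the arrows $hb_n^\infty k_nv_\ell^n$ converge to $v_\ell^\infty$ as $n\to\infty$. Composition with $h$ is isometric, so the arrows $b_n^\infty k_nv_\ell^n$ form a Cauchy sequence in $\fL(v_\ell,X)$. Its limit $w_\ell$ satisfies $hw_\ell=v_\ell^\infty$. Cancelling $h$, we get $w_{\ell+1}v_\ell^{\ell+1}=w_\ell$. Thus the $w_\ell$ induce $\map wVX$ with $hw=\id_V$. Cancelling $h$ in $hwhb_n^\infty=hb_n^\infty$ gives $whb_n^\infty=b_n^\infty$ for all $n$, so $wh=\id_X$.
\end{proof}

In~\cite{KubWF}, Eve diagonalizes against all arrows from a fixed object into the play, and this is where local countability enters. Below she deals instead with arrows from the play into $V$. Only their types matter for this purpose.

\begin{lm}\label{LmEve}
Let $V$ be admissible and weakly separable. If Eve has no winning strategy in $\BM(\fK,V)$, then $V$ is weakly injective.
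\end{lm}

\begin{proof}
Condition (U) holds, since otherwise Eve wins by her opening move. Let Eve open arbitrarily and then perform the following tasks, for all $n\in\omega$ and all rational $\eps\in(0,1/2)$. In each of them $x_m$ denotes the current object, and $m\ge n$.
\begin{enumerate}
\item[(T1)] She plays an arrow $q$ given by weak separability for $p=x_n^m$ and $\eps$. She records the countable set $E(n,\eps)\subseteq\fL(x_n,V)$ of centers of the balls.
\item[(T2)] For each $e'\in E(n,\eps)$, at some later turn she looks for a $\fK$-arrow $\map f{x_m}y$ with $\Delta(fx_n^m,e')\ge\eps$. She plays such an $f$ if there is one, and the identity otherwise.
\end{enumerate}
This strategy is not winning, so some play $\vec x$ following it has $V=\lim\vec x$.

Fix $n$ and $\eps$. The arrow $x_n^\infty$ factors through the arrow $qp$ of (T1), so $\varrho(x_n^\infty,e')<\eps$ for some $e'\in E(n,\eps)$. For all $\ell\ge n$ we have $\Delta(x_n^\ell,x_n^\infty)=0$, and therefore $\Delta(x_n^\ell,e')<\eps$. It follows that Eve found no $f$ when she did task (T2) for $e'$. If $x_m$ was the current object at that turn, then every $\map f{x_m}y$ satisfies $\Delta(fx_n^m,e')<\eps$, and hence $\Delta(fx_n^m,x_n^\infty)<2\eps<1$. So $x_n^m$ is a $2\eps$-guard of $x_n^\infty$, and Lemma~\ref{LmSeq} applies.
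\end{proof}

We can now prove the main result.

\begin{tw}\label{ThmMain}
Let $\fK\subseteq\fL$ be a metric pair and let $V$ be an admissible $\fL$-object. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(a)] $V$ is weakly injective.
\item[\rm(b)] $V$ is weakly homogeneous and satisfies {\rm(U)}.
\item[\rm(c)] $V$ is weakly separable and Odd has a winning strategy in $\BM(\fK,V)$.
\item[\rm(d)] $V$ is weakly separable and Eve has no winning strategy in $\BM(\fK,V)$.
\end{enumerate}
In particular, this holds for every object of every discrete pair.
\end{tw}

\begin{proof}
(a)$\implies$(b) Let $\map iab$ be an $\eps/2$-guard of $\map eaV$, and fix $\map jbV$. Choose $\eta>0$ such that $d(g,j)<\eta$ implies $d(gi,ji)<\eps/2$, and let $\map rb{x_0}$ be an $\eta$-guard of $j$. Let Eve open with $x_0$ and follow Lemma~\ref{LmOdd} for the guard $r$ of $j$. Let Odd follow the same lemma for the guard $ri$ of $e$. We obtain isomorphisms $\map{h,h'}{\lim\vec x}V$ with
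$$d(hx_0^\infty ri,e)<\eps/2\qquad\text{and}\qquad d(h'x_0^\infty r,j)<\eta.$$
The automorphism $\alpha=h(h')^{-1}$ satisfies
$$d(\alpha ji,hx_0^\infty ri)=d(ji,h'x_0^\infty ri)<\eps/2,$$
so $d(\alpha ji,e)<\eps$.

(b)$\implies$(c) By Lemma~\ref{LmWH}, $V$ is weakly separable and weakly injective. Suppose Eve opens with $x_0$. By (U) there is $\map e{x_0}V$, and the identity is a $2$-guard of $e$. Odd wins by Lemma~\ref{LmOdd}.

(c)$\implies$(d) is trivial, and (d)$\implies$(a) is Lemma~\ref{LmEve}.
\end{proof}

Thus the game is determined for every admissible weakly separable object. For a locally countable discrete pair all objects are of this kind, and we recover~\cite[Theorem 6.5]{KubWF}.

\subsection{Existence of generic objects}

The existence theorem of~\cite{KubWF} also extends. Call a $\fK$-arrow $p$ \emph{$\eps$-amalgamable} if for all $\fK$-arrows $f,f'$ with domain $\cod p$ there are $\fK$-arrows $g,g'$ with a common co-domain such that $d(gfp,g'f'p)<\eps$. We say that $\fK$ has the \emph{approximate WAP} if for every $p$ and $\eps>0$ some $qp$ is $\eps$-amalgamable. For discrete pairs this is the WAP.

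\begin{wn}\label{CorExist}
Let $\fK\subseteq\fL$ be a metric pair satisfying {\rm(M2$^+$)}, where $\fK$ is nonempty and all its hom-sets are separable. Then $\BM(\fK,V)$ is determined for every $V$. A generic object exists if and only if $\fK$ is directed, has the approximate WAP, and has a countable set $C$ of objects such that every object has an arrow into a member of $C$.
\end{wn}

\begin{proof}
By (M2$^+$) the sets $\fL(a,V)$ are separable, so Theorem~\ref{ThmMain} applies to every $V$.

Let $V=\lim\vec v$ be generic, hence weakly injective. By (U) and (M2$^+$), every object has an arrow into some $v_n$. This gives directedness and the set $C$. Fix $\map pa{a'}$ and $\eps>0$. Pick $\map e{a'}V$ and $\eta>0$ such that $d(g,e)<\eta$ implies $d(gp,ep)<\eps/2$, and let $q$ be an $\eta$-guard of $e$. For all $f,f'$ there are arrows $g,g'$ into $V$ with $d(gfqp,g'f'qp)<\eps$. By (M2$^+$) and continuity we may assume that $g$ and $g'$ factor through the same $v_n^\infty$. Cancelling $v_n^\infty$ shows that $qp$ is $\eps$-amalgamable.

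Conversely, we build a sequence $\vec u$ by performing three kinds of tasks. First, each $c\in C$ gets an arrow into some $u_n$. Second, for each $n$ and rational $\eps>0$, some $u_n^m$ is made $\eps$-amalgamable. Third, for such $n,\eps,m$, each $c\in C$ and each $f_0$ in a fixed countable dense subset of $\fK(u_m,c)$, we $\eps$-amalgamate $f_0$ with the bonding arrow from $u_m$ to the current last object $u_\ell$. This yields $u_\ell^{\ell+1}$ and $g$ with $d(gf_0u_n^m,u_n^{\ell+1})<\eps$.

The object $U=\lim\vec u$ satisfies (U). Let $n,\eps,m$ be as above and let $\map f{u_m}y$. Choose $\map ryc$ with $c\in C$, and $f_0$ in the dense set with $d(f_0u_n^m,rfu_n^m)<\eps$. The corresponding $g$ and $\ell$ satisfy $d(u_{\ell+1}^\infty grfu_n^m,u_n^\infty)<2\eps$. So $u_n^m$ is a $2\eps$-guard of $u_n^\infty$. By Lemma~\ref{LmSeq} the object $U$ is weakly injective, hence generic.
\end{proof}

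\section{Uncountably many types}\label{SecUnctbl}

We now ask what happens without weak separability. In the results of this section the pair $\fK\subseteq\fL$ is discrete. The \emph{types realized in $V$ over $a$} are the sets $\tp(e)$ with $e\in\fL(a,V)$. Both $\cont$ and $\nonM$ have uncountable cofinality. So if $\kappa$ is one of them and all hom-sets of $\fK$ have size less than $\kappa$, then by (L1) and (L2) every $V$ realizes fewer than $\kappa$ types over each object.

For $\fK$-arrows with domain $a$, write $f\le f'$ if $f'=gf$ for some $g$. Any two members of a type are compatible. Indeed, if $gf=e=g'f'$, then $g$ and $g'$ factor through a common $v_n^\infty$, where $V=\lim\vec v$, and we may cancel $v_n^\infty$.

Part (1) of the next lemma is the tree argument of~\cite{KraKub} and~\cite[Section 6.2]{KubWF}, stated for types.

\begin{lm}\label{LmTypes}
Suppose that no $\fK$-arrow with domain $a$ is amalgamable.
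\begin{enumerate}
\item[\rm(1)] If $V$ is generic, then it realizes at least $\cont$ types over $a$.
\item[\rm(2)] If $\fK$ is weakly dominated by a countable subcategory and Eve has no winning strategy in $\BM(\fK,V)$, then $V$ realizes at least $\nonM$ types over $a$.
\end{enumerate}
\end{lm}

\begin{proof}
By assumption, every arrow with domain $a$ has two incompatible arrows above it.

(1) Let Eve open with $a$ and let Odd follow a winning strategy. At each of her turns Eve has two moves that make the resulting arrows from $a$ incompatible. This gives a play $\vec x$ for each $z\in2^\omega$. Its colimit is $V$, and the type of $x_0^\infty$ contains all the $x_0^n$. For different $z$ these types contain incompatible arrows, so they are different.

(2) Let $\fS$ be countable and weakly dominating. Choose an arrow $p$ from $a$ into an $\fS$-object, choose $j$ for this object as in the definition of weak domination, and put $q_\emptyset=jp$. The set
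$$D=\{tp\colon t\in\fS,\ tp\ge q_\emptyset\}=\{d_n\colon n\in\omega\}$$
is cofinal among the arrows above $q_\emptyset$.

We define $q_s$ for $s\in\omega^{<\omega}$. Given $q_s$ with $|s|=n$, consider those members of $D$ above $q_s$ which are either above $d_n$ or incompatible with $d_n$. They are cofinal above $q_s$. Among them choose an infinite maximal family of pairwise incompatible arrows, and enumerate it without repetitions as $\{q_{s^\frown k}\colon k\in\omega\}$. By induction, every arrow above $q_\emptyset$ is compatible with some $q_s$ of each given length. So $d_n\le q_s$ for some $s$ of length $n+1$, and the $q_s$ are cofinal above $q_\emptyset$.

If $T$ is a type, then $\{s\colon q_s\in T\}$ is a chain, so it lies along some $z_T\in\omega^\omega$. Suppose that $V$ realizes fewer than $\nonM$ types over $a$. Then the corresponding points $z_T$ are covered by nowhere dense sets $F_n$, $n\in\omega$. Let Eve open with $x_0=\cod q_\emptyset$. At her $n$th subsequent turn, with current object $x_m$, she picks $s$ with $q_s\ge x_0^mq_\emptyset$ and extends it to a sequence $s_n$ that has no extension in $F_n$. She then moves so that $x_0^{m+1}q_\emptyset=q_{s_n}$.

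If such a play had colimit $V$, then $T=\tp(x_0^\infty q_\emptyset)$ would contain every $q_{s_n}$, and $z_T$ would belong to no $F_n$. So Eve's strategy is winning, a contradiction.
\end{proof}

\begin{tw}\label{ThmDom}
Assume that $\fK$ is weakly dominated by a countable subcategory. Each of the following conditions implies that $V$ is weakly injective.
\begin{enumerate}
\item[\rm(1)] $V$ is generic and realizes fewer than $\cont$ types over each object.
\item[\rm(2)] Eve has no winning strategy in $\BM(\fK,V)$, and $V$ realizes fewer than $\nonM$ types over each object.
\end{enumerate}
\end{tw}

\begin{proof}
In both cases Eve has no winning strategy, so (U) holds and $\fK$ is directed by (L2). By Lemma~\ref{LmTypes}, $\fK$ has the WAP. By Theorem~\ref{ThmKnown} there is a weakly injective object $U$, and Eve has a strategy for obtaining it. As this strategy is not winning, $U$ is isomorphic to $V$.
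\end{proof}

\subsection{Countable subcategories}

Without countable domination there is no weak \fra\ sequence in $\fK$, but there may be such sequences in its countable subcategories. We identify a subcategory with its set of arrows. A \emph{club} is a family of countable subsets of $\fK$ which is cofinal and closed under unions of increasing sequences. Let $\cS(V)$ be the family of all countable subcategories $\fC$ of $\fK$ that have a weak \fra\ sequence whose colimit in $\fL$ is isomorphic to $V$.

\begin{tw}\label{ThmClub}
Let $\fK\subseteq\fL$ be a discrete pair and let $V$ be an $\fL$-object.
\begin{enumerate}
\item[\rm(1)] $\cS(V)$ contains a club if and only if $V$ is generic and $\fK$ has the WAP.
\item[\rm(2)] If $\fK$ has the WAP, then Eve has a winning strategy in $\BM(\fK,V)$ if and only if $\cS(V)$ is disjoint from some club.
\item[\rm(3)] If $V$ realizes fewer than $\cont$ types over each object, then $V$ is generic if and only if $\cS(V)$ contains a club.
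\end{enumerate}
\end{tw}

\begin{proof}
Part (3) follows from (1) and Lemma~\ref{LmTypes}(1).

Let $\cC_0$ be the club of nonempty countable subcategories $\fC$ that contain each of the following whenever it exists in $\fK$:
\begin{itemize}
\item arrows from two given $\fC$-objects into a common object;
\item arrows witnessing that two given $\fC$-arrows are compatible;
\item two arrows witnessing that a given $\fC$-arrow is not amalgamable in $\fK$;
\item an arrow amalgamable in $\fK$ whose domain is a given $\fC$-object.
\end{itemize}
For $\fC\in\cC_0$, a $\fC$-arrow is amalgamable in $\fC$ exactly when it is amalgamable in $\fK$.

If $\fK$ fails the WAP or is not directed, then the same is true of every $\fC\in\cC_0$ containing the offending objects. In that case $\cS(V)$ misses a club, by Theorem~\ref{ThmKnown}(1). If $\fK$ is not directed, then moreover (U) fails and Eve wins. So in proving (1) and (2) we may assume that $\fK$ is directed and has the WAP. Then every $\fC\in\cC_0$ has a weak \fra\ sequence. Denote its colimit by $U_\fC$.

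Suppose that one of the players has a winning strategy $\Sigma$. Those $\fC\in\cC_0$ that are closed under $\Sigma$ form a club. Inside such a $\fC$, the opponent can play against $\Sigma$ so as to obtain $U_\fC$, by Theorem~\ref{ThmKnown}(2). Hence all these $\fC$ belong to $\cS(V)$ if $\Sigma$ is Odd's strategy, and none of them does if it is Eve's.

For the converse implications it suffices to show the following. Given a club $\cC\subseteq\cC_0$, each player can ensure that the play is a weak \fra\ sequence of some $\fC\in\cC$.

At the $n$th turn, our player chooses $\fC_n\in\cC$ containing $\fC_{n-1}$ and the play so far. The move is made inside $\fC_n$ and always ends with an amalgamable arrow, so it is itself amalgamable. There are two kinds of tasks. First, every object of every $\fC_n$ is to be mapped into the play, which is possible by directedness. Second, suppose that $x_m^{m+1}$ is one of our player's moves and $\map f{x_{m+1}}y$ belongs to some $\fC_n$. At a later turn, with current object $x_\ell$, the arrows $fx_m^{m+1}$ and $x_m^\ell$ are compatible in the current subcategory. So the player can move in such a way that $gfx_m^{m+1}=x_m^{\ell+1}$ for some $g$ in that subcategory. When all tasks are done, the play is a weak \fra\ sequence of $\bigcup_n\fC_n\in\cC$.
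\end{proof}

\subsection{Optimality}

Our counterexamples come from group actions. Let a group $G$ act on a set $S$, and let $\cP$ be a $G$-invariant family of finite subsets of $S$. The objects of $\fL$ are the unions of increasing sequences from $\cP$. The arrows from $X$ to $Y$ are the elements $g\in G$ with $g[X]\subseteq Y$, composed as in $G$. Let $\fK$ be the full subcategory on $\cP$.

All arrows are monic. A sequence $\vec x$ gives the increasing chain $y_n=(x_0^n)^{-1}[x_n]$. A co-cone $(g_n)$ on $\vec x$ is determined by $g_0=g_nx_0^n$, so $\bigcup_ny_n$ is the colimit. Since the members of $\cP$ are finite, (L2) holds, and the pair is discrete. Each player can move to any $y_{n+1}\supseteq y_n$ in $\cP$. Hence $\BM(\fK,V)$ is equivalent to the game in which the players build a chain in $\cP$, and Odd wins if its union is $g[V]$ for some $g\in G$.

\begin{ex}\label{ExOmega}
We use the $\omega_1$-like dense orders of Conway~\cite{Conway}. Fix $E\subseteq\omega_1\setminus\{0\}$ and order the set
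$$S=\{(\xi,r)\in\omega_1\times\mathbb Q\colon r>0,\text{ or }r=0\text{ and }\xi\in E\}$$
lexicographically. For $0<\xi<\omega_1$, the initial segment $I_\xi=S\cap(\xi\times\mathbb Q)$ is isomorphic to $\mathbb Q$, and it has a supremum in $S$ exactly when $\xi\in E$. Automorphisms of $I_\xi$ extend to $S$ by the identity. So there is a group $G$ of order automorphisms of $S$ which is transitive and has size $\aleph_1$. Let $\cP$ consist of all finite sets, and let $V=\{u\in S\colon u<u_0\}$ for a fixed $u_0\in S$.

The category $\fK$ has $\aleph_1$ arrows. It has the amalgamation property, because $\map gab$ and $\map{g'}a{b'}$ are amalgamated by their inverses in $g^{-1}[b]\cup(g')^{-1}[b']$. The object $V$ is not weakly injective. Indeed, let $\map e\emptyset V$ be the unit of $G$, take any $\map i\emptyset b$, and let $f$ be the inclusion of $b$ in $b\cup\{i(u_0)\}$. The equation $gfi=e$ forces $g=i^{-1}$, which sends $i(u_0)$ outside $V$.

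By book-keeping, each player can make the union of the chain equal to $I_\xi$, with $\xi$ in any prescribed closed unbounded subset of $\omega_1$. On the other hand, given a strategy of one player, $I_\xi$ is closed under it for a closed unbounded set of $\xi$, and for each such $\xi$ the other player obtains $I_\xi$ by enumerating it. Finally, $I_\xi$ is a translate of $V$ exactly when $\xi\in E$. Therefore Odd has a winning strategy if and only if $E$ contains a closed unbounded set, and Eve has one if and only if $E$ is non-stationary.

For $E=\omega_1\setminus\{0\}$ we get a generic object that is not weakly injective. If $E$ is stationary and co-stationary, the game is undetermined.
\end{ex}

\begin{ex}\label{ExCantor}
Let $G$ be a subgroup of the Cantor group $2^\omega$ containing the group $\Fin$ of finitely supported elements. It acts on $S=\omega\times2$ by $g(n,i)=(n,i+g(n))$. Let $\cP=2^{<\omega}$, and let $V$ be the zero sequence.

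Any arrow $\map gst$, followed by $\map gt{g[t]}$, gives the arrow $0$. So the countable subcategory of inclusions weakly dominates $\fK$. No arrow $\map gst$ is amalgamable, because amalgamating the inclusions of $t$ in $t^\frown0$ and $t^\frown1$ over $g$ would require a single group element mapping both into one sequence. Thus $\fK$ fails the WAP, and $V$ is not weakly injective by Theorem~\ref{ThmKnown}.

The game is the classical Banach-Mazur game on $2^\omega$ with target $G$. By~\cite{Oxt}, Odd has a winning strategy if and only if $G$ is comeager, which for a subgroup means $G=2^\omega$. Eve has one if and only if $G$ is meager in some nonempty open set, which by $\Fin$-invariance means that $G$ is meager.

For $G=2^\omega$ we get a generic object over a category of size $\cont$ without the WAP. So the bound in Theorem~\ref{ThmClub}(3) is optimal. Next, take the group generated by $\Fin$ and a non-meager set of size $\nonM$, and let $G$ be a subgroup of index two in it that contains $\Fin$. Then $G$ is a non-meager proper subgroup of $2^\omega$ of size $\nonM$, and the game is undetermined.
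\end{ex}

In the case $G=2^\omega$, the hom-sets are closed subsets of the Cantor group. With an invariant metric of that group the pair is metric, and $V$ is weakly injective in the metric sense by Theorem~\ref{ThmMain}. So the metric theory accounts for a generic object that the discrete theory misses, even though (L0)--(L2) hold.

Combining Theorems~\ref{ThmMain} and~\ref{ThmDom} with the two examples, we obtain the exact range of each implication.

\begin{wn}\label{CorTable}
The table gives the least cardinal $\kappa$ such that the implication fails for some discrete pair in which all hom-sets of $\fK$ have size at most $\kappa$. The last column refers to categories weakly dominated by a countable subcategory.
\begin{center}
\begin{tabular}{lcc}
 & all $\fK$ & dominated $\fK$\\ \hline
Odd wins $\Rightarrow$ $V$ is weakly injective & $\aleph_1$ & $\cont$\\
Eve does not win $\Rightarrow$ $V$ is weakly injective & $\aleph_1$ & $\nonM$\\
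Eve does not win $\Rightarrow$ Odd wins & $\aleph_1$ & $\nonM$
\end{tabular}
\end{center}
Here ``wins'' means ``has a winning strategy in $\BM(\fK,V)$''.
\end{wn}

The two remaining hypotheses of Theorem~\ref{ThmMain}, namely admissibility and cancellation of arrows, cannot be dropped either.

\begin{ex}
Form $\fK\subseteq\fL$ as in Example~\ref{ExCantor}, with $G$ either trivial or equal to $\Fin$. Remove from $\fL$ the objects that belong to $G\subseteq2^\omega$, and add a new terminal object $\top$ with no outgoing arrows except its identity. The sequences that have lost their colimit now have $\top$ as their only co-cone, so (L1) still holds. The category $\fK$ is countable, and $\top$ is trivially weakly injective. Yet Eve wins $\BM(\fK,\top)$ by putting infinitely many ones into the chain. If $G$ is trivial, then $\fL$ is a poset, so (L0) holds. If $G=\Fin$, then $\fK(s,t)\ne\emptyset$ whenever $|s|\le|t|$, so (L2) holds.
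\end{ex}

\section{Applications}\label{SecApp}

We apply Theorem~\ref{ThmMain} in two settings where the hom-sets are uncountable and (L2) fails in general.

\subsection{Normed spaces}

Let $V$ be a separable Banach space and let $\fK$ consist of its finite-dimensional subspaces. Let $\fL$ consist of the completions of direct limits of sequences in $\fK$. The arrows are the linear isometric embeddings, and $d(g,g')=\min\{1,\|g-g'\|\}$.

\begin{wn}\label{CorBanach}
The game $\BM(\fK,V)$ is determined. Odd has a winning strategy if and only if the following holds. For every finite-dimensional $E\subseteq V$ and $\eps>0$ there is a finite-dimensional $F$ with $E\subseteq F\subseteq V$ such that for each isometric embedding $\map jFV$ some surjective linear isometry $\alpha$ of $V$ satisfies $\|\alpha j{\restriction}E-\id_E\|<\eps$.
\end{wn}

\begin{proof}
Conditions (L1), (M0) and (U) are clear, and each $\fL(a,V)$ is separable. To check (M2), regard $\vec x$ as a chain of subspaces with dense union in $V$, and let $\eps\le1$. Choose $n$ and a linear map $\map Ta{x_n}$ with $\|T-e\|<\eps/4$, so that $\|T\|<2$. Put $\delta=\eps/4$. For $m\ge n$ let $b=e[a]+x_m$, let $i$ be $e$, and let $k,j$ be the inclusions. If $\map gbV$ is within $\delta$ of the identity on $x_n$, then
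$$\|ge-e\|\le\|g(e-T)\|+\|gT-T\|+\|T-e\|<\eps.$$
So Theorem~\ref{ThmMain} applies, and it remains to compare the stated condition with (WH).

The stated condition clearly implies (WH). Conversely, let $\map iEb$ witness (WH) for the inclusion $e$ of $E$ and for $\eps/2$, where $\eps\le1$. Then there is $\map{j_0}bV$ with $\|j_0i-e\|<\eps/2$. Put $F=E+j_0[b]$. Given $\map jFV$, choose $\alpha$ with $\|\alpha jj_0i-e\|<\eps/2$. Then $\|\alpha je-e\|<\eps$.
\end{proof}

The guarded \fra\ spaces of~\cite[Definition 3.2]{CRD} are those satisfying this condition for all $j$ that are sufficiently close to being isometric. Hence each of them is generic also in the game with exact embeddings. By~\cite{CRD}, this includes the spaces $L_p[0,1]$ for $1\le p<\infty$ and the Gurarii space. The case of the Gurarii space is due to Kubi\'s~\cite{KubGur}.

\subsection{Compact spaces}

Let $V$ be a nonempty compact metric space, and let $\fK$ consist of representatives of its metrizable continuous images, including $V$, each with a metric bounded by $1$. Let $\fL$ consist of the inverse limits of sequences of continuous surjections between them. An arrow from $X$ to $Y$ is a continuous surjection of $Y$ onto $X$, and $d$ is the uniform metric. Below, compositions are written as compositions of mappings.

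\begin{wn}
The game $\BM(\fK,V)$ is determined. Odd has a winning strategy if and only if for every $\eps>0$ there is a continuous surjection $\map iVV$ such that, for each continuous surjection $\map jVV$, the mapping $ij$ is within $\eps$ of a homeomorphism of $V$.
\end{wn}

\begin{proof}
Again (L1), (M0), (U) and separability are clear. Let $V$ be the inverse limit of $\vec x$, with projections $\pi_n$, and let $\map eVa$ be a continuous surjection. By compactness there are $n$ and $\delta>0$ such that $d(\pi_nu,\pi_nu')<\delta$ implies $d(eu,eu')<\eps/2$ for all $u,u'\in V$. For $m\ge n$, let $b$ be the image of $V$ under $j=(e,\pi_m)$, and let $i,k$ be its two projections. Every value of a mapping $\map gVb$ has the form $(eu',\pi_mu')$, and (M2) follows. So Theorem~\ref{ThmMain} applies.

If $\map{i_0}bV$ witnesses (WH) for $\id_V$ and $\eps$, then composing $i_0$ with any continuous surjection of $V$ onto $b$ gives $i$ as in the statement. Conversely, given $\map eVa$, uniform continuity of $e$ shows that $ei$ witnesses (WH) for $e$, provided that $i$ is chosen for a small enough error.
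\end{proof}

\section{Concluding remarks}

The countability in the theorem of Kubi\'s does two jobs. It turns genericity into weak amalgamation, and for this it is enough to have fewer than $\cont$ types. It also supplies a single countable subcategory that dominates the rest, and this can fail already at $\aleph_1$. Weak separability is exactly what is needed for both.

\subsection{Further research}

We have no criterion for genericity when $\fK$ fails the WAP, $V$ realizes at least $\cont$ types over some object, and no suitable metric is available. By Example~\ref{ExCantor}, such a criterion would have to distinguish the Cantor group from each of its non-meager proper subgroups containing $\Fin$.

We also do not know whether every Banach space satisfying the condition of Corollary~\ref{CorBanach} is guarded \fra, that is, whether the exact game and the game of~\cite{CRD} always have the same winner.

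\end{document}
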